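\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{coro}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wmg}{\mathrm{WMG}}
\newcommand{\maj}{\mathrm{Maj}}
\newcommand{\clip}{\mathrm{clip}}

\title{The Optimal Probability of a Transitive Outcome\\ under Low-Influence Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arrow's theorem says that aggregating rankings pair by pair sometimes produces cycles, and quantitative social choice asks which rule produces them least often. Suppose that votes are uniformly random and that no agent has noticeable influence. Majority is then known to maximize the probability of a transitive outcome for three alternatives, and the probability of a Condorcet winner for any number $m$ of alternatives. \citet{Mossel10} showed that majority is transitive with probability $\exp(-\Theta(m^{5/3}))$ and left its optimality for general $m$ open.

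We show that majority is not optimal for large $m$, and that the optimal probability is $\exp(-\Theta(m\log m))$. This order is attained by an explicit rule that is neutral, monotone, and invariant under a transitive group of permutations of the agents. The matching upper bound also covers rules that are not neutral. We further prove that the best rule based on $d$ districts is transitive with probability $\exp(-m^{1+2/(d+2)+o(1)})$, so two districts already beat majority. Our construction builds on the co-cycle technique that \citet{XZ21} developed for the smoothed hardness of Kemeny and Slater rankings.
\end{abstract}

\section{Introduction}

A natural way to rank $m$ alternatives is to hold a separate vote on each pair. Condorcet observed that majority votes can form a cycle, and \citet{Arrow51} proved that, subject to unanimity, only a dictatorship always avoids cycles. One can still try to make cycles rare. The standard benchmark is {\em impartial culture} (IC), in which the agents' rankings are independent and uniformly random.

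For three alternatives the best rule is known. In a large electorate, majority is transitive with probability about $0.912$~\citep{Guilbaud52}. \citet{Kalai02} expressed this probability for a general rule through noise stability. The Majority Is Stablest theorem~\citep{MOO10} then implies that no neutral rule with vanishing influences does better.

For more alternatives, the absence of a paradox can mean that some alternative beats all others, or that the whole outcome is a ranking. Majority remains optimal in the first sense~\citep{Mossel10,IM12}. The second sense is the one in Arrow's theorem. For it, \citet{Mossel10} computed that majority succeeds with probability $\exp(-\Theta(m^{5/3}))$, but obtained no corresponding optimality result. To our knowledge, the resulting question has not been answered since.

\begin{center}
{\em How likely can a low-influence rule be to rank $m$ alternatives transitively,\\ and is majority the best such rule?}
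\end{center}

\noindent{\bf Our Model.} We use the setting of \citet{Kalai02} and \citet{Mossel10}. A neutral pairwise rule for $n$ agents is an odd function $f:\{\pm1\}^n\to\{\pm1\}$, applied to the agents' preferences on each pair of alternatives. Let $T_m(f)$ be the probability under IC that the outcome is transitive. We compare
\begin{equation}\label{eq:opt}
T_m^*=\lim_{\tau\to0}\ \sup\{T_m(f): f\text{ is odd and all its influences are at most }\tau\}
\end{equation}
with $T_m^{\maj}$, the limit of $T_m(\maj_n)$ over odd $n$. The supremum ranges over all $n$. The best bounds that we know of are
$$\exp(-O(m^{5/3}))\le T_m^*\le\exp(-\Omega(m)).$$
The left one is given by majority. The right one follows by applying the result for three alternatives to $\lfloor m/3\rfloor$ disjoint triples.

\vspace{2mm}\noindent{\bf Our Contributions.} We improve both bounds and determine the order of the exponent:
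$$m^{-74m}\le T_m^*\le m^{-(2-o(1))m}.$$
The lower bound (Theorem~\ref{thm:lower}) comes from a monotone electoral college in which all agents play symmetric roles. It shows that majority falls short of the optimum by a factor of $\exp(\Omega(m^{5/3}))$. The upper bound (Theorem~\ref{thm:upper}) extends, with $1/2$ in place of $2$, to rules that use a different function on each pair, provided that none of these functions is nearly constant.

We then take the number $d$ of districts as a parameter. Theorem~\ref{thm:districts} shows that the optimal probability is $\exp(-m^{1+2/(d+2)})$, up to a logarithmic factor in the exponent. Thus the exponent $5/3$ of majority is the first term of a sequence $5/3,\,3/2,\,7/5,\ldots$ that tends to $1$.

\vspace{2mm}\noindent{\bf Related Work and Discussions.} Our starting point is the smoothed hardness proof of \citet{XZ21}. They use the decomposition of weighted majority graphs into cycles and co-cycles~\citep{Zwicker18} to design distributions over rankings whose expected graph is a prescribed cycle or co-cycle. They assign these distributions to many agents, so that the sampled graph stays close to the prescribed one by Hoeffding's inequality. In their model an adversary picks the distributions, whereas under IC nobody does. We observe that a co-cycle strong enough to stand out from the noise can be planted so gently that IC produces it by chance with probability $m^{-O(1)}$. A rule that reads a ranking off $m$ such co-cycles is therefore transitive with probability $m^{-O(m)}$.

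The closest earlier results are those of \citet{Mossel10} and \citet{IM12}. We take from them the passage to Gaussian space and the representation of Gaussian margins as score differences plus independent noise. The upper bound in Theorem~\ref{thm:districts} extends Mossel's bound for majority. \citet{HT22} relates the same Gaussian limit to cycles and co-cycles. The quantitative Arrow theorems of \citet{Mossel12} and \citet{Keller12} describe the rules for which $T_m$ is close to $1$, while we study how fast it must decay with $m$. Rules with a transitive symmetry group are studied by \citet{Kalai02} and \citet{BHJTY21}. The rule in Theorem~\ref{thm:districts} is a voting version of the lexicographic semiorder of \citet{Tversky69}.

\section{Preliminaries}

\noindent{\bf Basics of Voting.} The alternatives are $1,\ldots,m$, where $m\ge3$, and $M=\binom m2$. For a ranking $R$, let $x^{ab}(R)=1$ if $R$ places $a$ above $b$, and let $x^{ab}(R)=-1$ otherwise. For a profile $P=(R_1,\ldots,R_n)$, write $X^{ab}=(x^{ab}(R_j))_{j\le n}$. The {\em weighted majority graph} $\wmg(P)$ gives the edge $a\to b$ the weight $w_P(a,b)=\sum_j x^{ab}(R_j)$. For a distribution $\pi$ over rankings, $\wmg(\pi)$ has weights $\E_{R\sim\pi}\,x^{ab}(R)$. The {\em co-cycle} $G_a$ has weight $1$ on the edges leaving $a$, weight $-1$ on the edges entering $a$, and weight $0$ elsewhere.

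For a uniformly random ranking and distinct alternatives $a,b,c,e$,
\begin{equation}\label{eq:cov}
\E[x^{ab}]=0,\qquad \E[x^{ab}x^{ac}]=\tfrac13,\qquad \E[x^{ab}x^{ce}]=0.
\end{equation}
The middle identity holds because $a$ lies between $b$ and $c$ with probability $1/3$.

\begin{dfn}[\bf Pairwise rule]
A {\em pairwise rule} $\vec f$ consists of functions $f_{ab}:\{\pm1\}^n\to\{\pm1\}$ for $a<b$. Alternative $a$ beats $b$ if $f_{ab}(X^{ab})=1$, and otherwise $b$ beats $a$. We write $T_m(\vec f)$ for the probability under IC that this tournament is transitive.

The rule is {\em neutral} if all $f_{ab}$ equal one function $f$ with $f(-x)=-f(x)$. A neutral rule is {\em monotone} if $f$ is nondecreasing, and {\em fair} if $f$ is invariant under a transitive group of permutations of the agents.
\end{dfn}

Write $f(x)=\sum_S\hat f(S)\prod_{j\in S}x_j$. The {\em influence} of agent $j$ is $\sum_{S\ni j}\hat f(S)^2$. For $\pm1$-valued $f$, this is the probability that flipping $x_j$ changes $f(x)$ at a uniformly random $x$. Our upper bound needs only the following weak form of low influence.

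\begin{dfn}[\bf Diffuse function]
A function $f$ is {\em $\ell$-diffuse} if $\sum_{S\ni j,\,|S|\le\ell}\hat f(S)^2\le1/\ell$ for every agent $j$.
\end{dfn}

\begin{ex}\label{ex:diffuse}
A function whose influences are at most $1/\ell$ is $\ell$-diffuse. So is every fair rule with $n\ge\ell^2$ agents, because the $n$ sums in the definition are equal and add up to at most $\ell$.
\end{ex}

\noindent{\bf Gaussian Rules.} Let $\Phi$ be the standard normal distribution function, $\gamma$ the standard Gaussian measure, and $|\cdot|$ the Euclidean norm. Let $s_1,\ldots,s_m$ (the {\em scores}) and $g_{ab}$ for $a<b$ (the {\em noise}) be independent standard Gaussian vectors in $\R^N$. Put $g_{ba}=-g_{ab}$ and
\begin{equation}\label{eq:gauss}
Y^{ab}=(s_a-s_b+g_{ab})/\sqrt3 .
\end{equation}
Each coordinate of $Y$ is a combination of co-cycles plus independent noise on the edges. It has unit variances and the covariances in (\ref{eq:cov}).

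\begin{dfn}[\bf Gaussian rule]
A {\em Gaussian rule} $\vec F$ consists of measurable functions $F_{ab}:\R^N\to[0,1]$ for $a<b$. Given $Y$, alternative $a$ beats $b$ with probability $F_{ab}(Y^{ab})$, independently over the pairs. We write $T_m(\vec F)$ for the probability of a transitive outcome. The rule is {\em neutral} if all $F_{ab}$ equal one function $F$ with $F(-y)=1-F(y)$ almost everywhere.
\end{dfn}

We use two published inequalities, both valid in every dimension.
\begin{itemize}
\item[(G1)] {\em Gaussian concentration}~\citep{Ledoux01}. If $\gamma(U)\ge1/2$ and $V$ is at distance at least $\rho$ from $U$, then $\gamma(V)\le e^{-\rho^2/2}$. Hence an $L$-Lipschitz function differs from its median by more than $u$ with probability at most $2e^{-u^2/(2L^2)}$.
\item[(G2)] {\em Transportation inequality}~\citep{Talagrand96}. If $\gamma(A)>0$, then $Z\sim\gamma$ and $Z'\sim\gamma(\cdot\mid A)$ can be coupled so that $\E|Z-Z'|^2\le2\ln(1/\gamma(A))$.
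\end{itemize}

\section{Majority Is Not the Most Transitive Rule}

In the following rule, a district counts for one side of a comparison only when that side wins it by a landslide.

\begin{dfn}[\bf Landslide rule]\label{dfn:landslide}
Let $k$ be odd and $t=\sqrt{6k\ln m}$. Divide $n=(2m+1)k$ agents into districts $1,\ldots,2m+1$ of size $k$. Given $x\in\{\pm1\}^n$, let $z_i=1$ if the votes in district $i$ sum to more than $t$, let $z_i=-1$ if they sum to less than $-t$, and let $z_i=0$ otherwise. Define $f(x)$ as follows.
\begin{enumerate}
\item If $\sum_iz_i\ne0$, then $f(x)$ is the sign of this sum.
\item If $z_i=1$, $z_j=-1$, and all other entries of $z$ are $0$, then $f(x)=1$ exactly when $(j-i)\bmod(2m+1)\in\{1,\ldots,m\}$.
\item In all remaining cases, $f(x)=\maj_n(x)$.
\end{enumerate}
\end{dfn}

\begin{thm}[\bf Transitivity of the Landslide Rule]\label{thm:lower}
For every $m\ge3$ and every odd $k\ge216\ln m$, the landslide rule $f$ is neutral, monotone, and fair, its influences are at most $3/\sqrt k$, and $T_m(f)\ge m^{-74m}$.
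\end{thm}

\begin{proof}
We aim for the event that, for each $a\le m$, the weighted majority graph of district $a$ looks like the co-cycle $G_a$. Step~1 checks the axioms. Step~2 builds a distribution whose expected graph is this co-cycle. Step~3 shows that IC imitates that distribution with polynomially small probability, and Step~4 combines the districts.

\vspace{1mm}\noindent{\bf Step 1.~Verify the axioms.} Negating $x$ negates $z$ and preserves the case of Definition~\ref{dfn:landslide}. In case~2 it exchanges $i$ and $j$, and exactly one of $j-i$ and $i-j$ is congruent to a number in $\{1,\ldots,m\}$. Since $n$ is odd, $f$ is odd in all three cases. The rule is invariant under permutations within a district and under cyclic shifts of the districts, so it is fair.

Now change one vote from $-1$ to $1$. If $z$ stays the same, the outcome cannot decrease, because majority is monotone. Otherwise $\sum_iz_i$ increases. Then either the old sum is negative and the old outcome is $-1$, or the new sum is positive and the new outcome is $1$. Hence $f$ is monotone.

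An agent can change $f$ only by changing $z$ or $\maj_n$. Changing $z$ requires the other $k-1$ votes in her district to sum to one of two specific values. Changing $\maj_n$ requires the other $n-1$ votes to sum to $0$. Since $\binom{2r}{r}4^{-r}\le1/\sqrt{2r+1}$, her influence is at most $2/\sqrt k+1/\sqrt n\le3/\sqrt k$.

\vspace{1mm}\noindent{\bf Step 2.~Construct a distribution whose WMG is a co-cycle.} Define
$$\beta_a(R)=\frac1{m-1}\sum_{b\ne a}x^{ab}(R),\qquad v=\frac{m+1}{3(m-1)},\qquad \eta=\frac{2t}{kv}.$$
Because $v\ge1/3$ and $k\ge216\ln m$, we have $\eta\le6t/k\le1$. The function $\beta_a$ takes values in $[-1,1]$ and has mean $0$ under the uniform distribution. Therefore
$$\pi_a(R)=\frac{1+\eta\beta_a(R)}{m!}$$
is a probability distribution.

\begin{claim}\label{claim:cocycle}
$\wmg(\pi_a)=\frac{2t}{k}G_a$, and $\big(\E(1+\eta\beta_a)^2\big)^k\le m^{72}$, where the expectation is over a uniformly random ranking.
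\end{claim}
\begin{proof}
By (\ref{eq:cov}), for distinct $b,c\ne a$,
$$\E[\beta_ax^{ab}]=\frac{1+(m-2)/3}{m-1}=v,\qquad \E[\beta_ax^{bc}]=\frac{-1/3+1/3}{m-1}=0 .$$
So $\wmg(\pi_a)=\eta vG_a=\frac{2t}kG_a$. Averaging the first identity over $b$ gives $\E\beta_a^2=v$, and hence $\E(1+\eta\beta_a)^2=1+\eta^2v$. Finally, $k\eta^2v=4t^2/(kv)\le72\ln m$.
\end{proof}

\noindent{\bf Step 3.~Transfer the co-cycle to IC.} Call a profile $P$ of $k$ agents {\em quiet} if all weights of $\wmg(P)$ lie in $[-t,t]$. Call it {\em $a$-dominated} if $w_P(a,b)>t$ for all $b\ne a$, and $|w_P(b,c)|\le t$ for all $b,c\ne a$.

\begin{claim}\label{claim:district}
Under IC, a profile of $k$ agents is quiet with probability at least $\frac23$, and is $a$-dominated with probability at least $\frac49m^{-72}$.
\end{claim}
\begin{proof}
When the $k$ rankings are independent, Hoeffding's inequality shows that a given weight differs from its mean by $t$ or more with probability at most $2e^{-t^2/(2k)}=2m^{-3}$. So with probability at least $1-2Mm^{-3}\ge\frac23$, every weight differs from its mean by less than $t$.

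Under IC all means are $0$, which proves the first statement. When the rankings are drawn from $\pi_a$, the mean graph is $2tG_a$ by Claim~\ref{claim:cocycle}. Thus the event $E$ of being $a$-dominated has probability at least $\frac23$ under $\pi_a^k$. By the Cauchy--Schwarz inequality and Claim~\ref{claim:cocycle},
\[\frac49\le\Big(\E_{\rm IC}\Big[\mathbf 1_E\prod_{j\le k}(1+\eta\beta_a(R_j))\Big]\Big)^2\le\Pr\nolimits_{\rm IC}(E)\cdot m^{72}.\qedhere\]
\end{proof}

\noindent{\bf Step 4.~Read a ranking off the co-cycles.} Suppose that district $a$ is $a$-dominated for every $a\le m$, and that the other $m+1$ districts are quiet. Consider the input $X^{ab}$ for $a<b$. District $a$ gives $z_a=1$, district $b$ gives $z_b=-1$, and every other district gives $0$. Case~2 applies with $1\le b-a<m$, so $a$ beats $b$. The outcome is the ranking $1\succ2\succ\cdots\succ m$.

The districts are independent, so Claim~\ref{claim:district} gives
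\[T_m(f)\ge\left(\tfrac49m^{-72}\right)^m\left(\tfrac23\right)^{m+1}\ge9^{-m}m^{-72m}\ge m^{-74m}.\qedhere\]
\end{proof}

Letting $k\to\infty$ yields $T_m^*\ge m^{-74m}$. On the other hand, $T_m^{\maj}\le\exp(-\Omega(m^{5/3}))$ by \citet{Mossel10}, or by the case $d=1$ of Theorem~\ref{thm:districts}. This answers the second half of our question.

\begin{coro}
$T_m^*/T_m^{\maj}\ge\exp(\Omega(m^{5/3}))$. In particular, for every sufficiently large $m$, majority is not optimal among low-influence rules, even among those that are neutral, monotone, and fair.
\end{coro}

\section{A Matching Upper Bound for Low-Influence Rules}

We next show that no low-influence rule improves on the order $m\log m$. Constant functions can impose a fixed ranking, so without neutrality they have to be excluded. Call a pairwise rule {\em $\varepsilon$-balanced} if $\varepsilon\le\Pr(f_{ab}(X^{ab})=1)\le1-\varepsilon$ for all $a<b$.

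\begin{thm}[\bf Intransitivity of Low-Influence Rules]\label{thm:upper}
Fix $\varepsilon,\delta\in(0,\frac12)$. For every sufficiently large $m$ there is an $\ell$ such that the following hold for every $n$ and every pairwise rule $\vec f$ whose functions are all $\ell$-diffuse.
\begin{itemize}
\item[(i)] If $\vec f$ is $\varepsilon$-balanced, then $T_m(\vec f)\le m^{-(1/2-\delta)m}$.
\item[(ii)] If $\vec f$ is neutral, then $T_m(\vec f)\le m^{-(2-\delta)m}$.
\end{itemize}
\end{thm}

\begin{proof}
In Gaussian space, fixing the scores makes the $M$ comparisons independent. There are only $m!$ rankings, so the outcome has a fair chance of being transitive only if the scores almost determine nearly all comparisons. We show that such scores are rare, whatever the rule and the dimension. Steps~1 and~2 set up this argument, and Steps~3 and~4 prove (i) and (ii).

\vspace{1mm}\noindent{\bf Step 1.~Pass to a Gaussian rule.} The next claim is a standard use of the invariance principle. Its proof is in the appendix.

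\begin{claim}\label{claim:invariance}
For every $m\ge3$ and $\alpha\in(0,1)$ there is an $\ell$ with the following property. For every pairwise rule $\vec f$ with $\ell$-diffuse functions, there is a Gaussian rule $\vec F$ such that
$$|T_m(\vec f)-T_m(\vec F)|\le\alpha\quad\text{and}\quad|\E F_{ab}(Y^{ab})-\Pr(f_{ab}(X^{ab})=1)|\le\alpha\ \text{ for all }a<b.$$
If $\vec f$ is neutral, then so is $\vec F$.
\end{claim}

We apply the claim with $\alpha=\frac12\min(\varepsilon,m^{-2m})$. In both parts of the theorem, $\E F_{ab}(Y^{ab})\in[\frac\varepsilon2,1-\frac\varepsilon2]$, and it suffices to bound $T_m(\vec F)$ by half of the stated quantity. The asymptotic notation below refers to $m\to\infty$ with $\varepsilon$ and $\delta$ fixed. It is uniform over $\vec F$ and its dimension $N$.

\vspace{1mm}\noindent{\bf Step 2.~Condition on the scores.} We need a known property of Gaussian smoothing, used for example by \citet{CRK19}.

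\begin{claim}\label{claim:lipschitz}
Let $\vec F$ be a Gaussian rule with $0<\E F_{ab}(Y^{ab})<1$ for all $a<b$. Given $s=(s_1,\ldots,s_m)$, the comparisons are independent, and $a$ beats $b$ with probability $\Phi(h_{ab}(s_a-s_b))$ for a $1$-Lipschitz function $h_{ab}:\R^N\to\R$. If $\vec F$ is neutral, this holds for all ordered pairs with a single odd function $h$.
\end{claim}
\begin{proof}
Independence holds because each pair has its own noise vector. Put $p(z)=\E F_{ab}((z+g_{ab})/\sqrt3)\in(0,1)$ and $h_{ab}=\Phi^{-1}\circ p$. Consider all $[0,1]$-valued functions that have mean $\Phi(u)$ under $\mathcal N(z,I)$. By the Neyman--Pearson lemma, their mean under $\mathcal N(z',I)$ is maximized by the indicator of a half-space with normal $z'-z$, for which it equals $\Phi(u+|z-z'|)$. Therefore $h_{ab}(z')\le h_{ab}(z)+|z-z'|$. For a neutral rule $p(-z)=1-p(z)$, so $h$ is odd.
\end{proof}

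Let $\kappa=\delta/8$ and $D=\sqrt{2(1-\kappa)\ln m}$, so that $1-\Phi(D)=m^{-1+\kappa-o(1)}$. For every fixed $c>0$ we get
\begin{equation}\label{eq:undecided}
m!\cdot\Phi(D)^{cm^2}\le\exp\big(-m^{1+\kappa-o(1)}\big).
\end{equation}
This is negligible compared with both bounds of the theorem.

\vspace{1mm}\noindent{\bf Step 3.~Bound balanced rules.} Write $H_{ab}=h_{ab}(s_a-s_b)$, and let
$$V=\{s:\ |H_{ab}|<D\text{ for at most }\kappa M\text{ pairs}\}.$$
Given $s\notin V$, each ranking is the outcome with probability at most $\Phi(D)^{\kappa M}$. By (\ref{eq:undecided}), it remains to bound $\gamma(V)$.

Choose a constant $u>0$ with $2e^{-u^2/4}\le\min(\kappa/2,\varepsilon/8)$ and $\Phi(-u)\le\varepsilon/8$. The variable $H_{ab}$ is a $\sqrt2$-Lipschitz function of a standard Gaussian vector. By (G1), it is within $u$ of its median except with probability at most $2e^{-u^2/4}$. If the median exceeded $2u$, then $b$ would beat $a$ with probability $\E\,\Phi(-H_{ab})\le\varepsilon/4$, which is impossible. By symmetry the median lies in $[-2u,2u]$, and so $\Pr(|H_{ab}|>3u)\le\kappa/2$. Markov's inequality now shows that
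$$U=\{s:\ |H_{ab}|>3u\text{ for at most }\kappa M\text{ pairs}\}$$
has measure at least $1/2$.

Let $m$ be so large that $D>3u$. Take $s\in V$ and $s'\in U$, and put $\Delta=s-s'$. For at least $(1-2\kappa)M$ pairs, $|H_{ab}|$ is at least $D$ at $s$ and at most $3u$ at $s'$. Claim~\ref{claim:lipschitz} gives $|\Delta_a-\Delta_b|\ge D-3u$ for these pairs. Hence
$$\sum_a|\Delta_a|^2\ge\frac1m\sum_{a<b}|\Delta_a-\Delta_b|^2\ge(1-2\kappa)\frac{m-1}2(D-3u)^2\ge(1-3\kappa-o(1))\,m\ln m .$$
Applying (G1) in $\R^{mN}$ gives $\gamma(V)\le m^{-(1/2-3\kappa/2-o(1))m}$. Since $3\kappa/2<\delta$, part (i) follows.

\vspace{1mm}\noindent{\bf Step 4.~Bound neutral rules.} Neutrality forces the scores into many regions that are far from each other. Such regions cannot all be large.

\begin{claim}\label{claim:separated}
If measurable sets $A_1,\ldots,A_q\subseteq\R^N$ are at pairwise distance at least $2D$, then $\prod_i\gamma(A_i)\le e^{-(q-1)D^2}$.
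\end{claim}
\begin{proof}
We may assume that all the measures are positive. Draw $Z\sim\gamma$, and given $Z$, draw each $Z_i\sim\gamma(\cdot\mid A_i)$ according to the coupling in (G2). Almost surely,
$$\sum_i|Z_i-Z|^2\ge\frac1q\sum_{i<j}|Z_i-Z_j|^2\ge2(q-1)D^2 .$$
The expectation of the left side is at most $2\sum_i\ln(1/\gamma(A_i))$.
\end{proof}

Let $q=\lceil1/\kappa\rceil$, $\lambda=\kappa/(4q^2)$, and $r=\lceil(1-\kappa)m/q\rceil$. Given $s$ and a ranking $W$, call a pair $a\succ_Wb$ {\em weak} if $h(s_a-s_b)<D$. Let $V'$ be the set of $s$ for which some ranking has at most $\lambda^2m^2/4$ weak pairs. Given $s\notin V'$, each ranking is the outcome with probability at most $\Phi(D)^{\lambda^2m^2/4}$. By (\ref{eq:undecided}), it remains to bound $\gamma(V')$.

Take $s\in V'$ and a ranking $W$ that witnesses this. At most $\lambda m/2$ alternatives belong to more than $\lambda m$ weak pairs. So for large $m$ and each $1\le j<q$, we can choose a {\em pivot} $b_j$ that belongs to at most $\lambda m$ weak pairs and whose position in $W$ lies in $[jm/q,\ jm/q+\lambda m]$. The pivots cut the rest of $W$ into $q$ intervals, each containing at least $m/q-\lambda m-1$ alternatives. Discard all alternatives that form a weak pair with some pivot. Each interval keeps at least $m/q-q\lambda m-1\ge r$ alternatives.

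Since $h$ is odd, the scores of the alternatives kept in the $i$-th interval lie in
$$A_i=\{y:\ h(s_{b_j}-y)\ge D\text{ for all }j<i,\quad h(s_{b_j}-y)\le-D\text{ for all }j\ge i\}.$$
These sets depend only on the scores of the pivots. They are at pairwise distance at least $2D$: if $i<i'$, $y\in A_i$, and $y'\in A_{i'}$, then
$$|y-y'|\ge h(s_{b_i}-y')-h(s_{b_i}-y)\ge2D .$$

There are at most $m^q$ choices for the pivots, and at most $(q+1)^m$ choices for $q$ disjoint groups of $r$ further alternatives. Fix these choices and condition on the scores of the pivots. The other scores are independent. So the probability that, for every $i$, all scores of the $i$-th group lie in $A_i$ is $\prod_i\gamma(A_i)^r$. The union bound and Claim~\ref{claim:separated} give
$$\gamma(V')\le m^q(q+1)^me^{-r(q-1)D^2}\le m^{-(2(1-\kappa)^3-o(1))m}.$$
Since $2(1-\kappa)^3\ge2-6\kappa>2-\delta$, part (ii) follows.
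\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with Example~\ref{ex:diffuse}, answer the first half of our question.

\begin{coro}
$m^{-74m}\le T_m^*\le m^{-(2-o(1))m}$, and so $T_m^*=\exp(-\Theta(m\log m))$. The same bounds hold for $\limsup_{n\to\infty}\max_fT_m(f)$, where $f$ ranges over the fair rules for $n$ agents and $n$ is odd.
\end{coro}

\section{Parameterized Transitivity of District-Based Rules}

Majority uses one district, and the landslide rule uses $2m+1$. We now determine what a fixed number of districts can achieve.

\begin{dfn}[\bf $d$-district rule]
A {\em $d$-district rule} is an odd function $J:(\R\setminus\{0\})^d\to\{\pm1\}$ that is continuous almost everywhere. For $d$ districts of odd size $k$, it decides each pair by applying $J$ to the vector of district margins divided by $\sqrt k$. We write $T_m(J)$ for the limit, as $k\to\infty$, of the probability of a transitive outcome.
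\end{dfn}

By the central limit theorem and (\ref{eq:cov}), the normalized margins converge jointly to the vectors in (\ref{eq:gauss}) with $N=d$. Hence the limit exists and equals $T_m(\vec F)$ for the neutral Gaussian rule with $F=(1+J)/2$. Majority is the $1$-district rule $J=\mathrm{sign}$.

\begin{thm}[\bf Optimal Transitivity with $d$ Districts]\label{thm:districts}
For every fixed $d\ge1$, as $m\to\infty$,
$$\exp\Big(-O\big(m^{1+\frac2{d+2}}(\ln m)^{\frac d{d+2}}\big)\Big)\le\sup_JT_m(J)\le\exp\Big(-\Omega\big(m^{1+\frac2{d+2}}\big)\Big),$$
where $J$ ranges over the $d$-district rules. The lower bound is attained by a monotone rule.
\end{thm}

\begin{proof}
Both bounds balance two costs. Widely spread scores are unlikely, while crowded scores leave many comparisons to the noise.

\vspace{1mm}\noindent{\bf Step 1.~Prove the upper bound.} Let $L=m^{1/(d+2)}$. We have $\E\exp(\frac14\sum_a|s_a|^2)=2^{dm/2}$, so
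$$\Pr\Big(\sum_a|s_a|^2>mL^2\Big)\le2^{dm/2}e^{-mL^2/4}=\exp(-\Omega(mL^2)).$$
Suppose that $\sum_a|s_a|^2\le mL^2$. Then at least $m/2$ scores lie in $[-2L,2L]^d$. Partition this box into $O(L^d)$ cells of diameter at most $1$. Since $m/L^d=L^2\to\infty$, convexity shows that $\Omega(m^2/L^d)=\Omega(mL^2)$ pairs of scores share a cell.

The function $h$ of Claim~\ref{claim:lipschitz} is odd and $1$-Lipschitz, so $|h(s_a-s_b)|\le1$ for each such pair. Given $s$, the outcome is therefore transitive with probability at most $m!\,\Phi(1)^{\Omega(mL^2)}=\exp(-\Omega(mL^2))$.

\vspace{1mm}\noindent{\bf Step 2.~Prove the lower bound.} Let $\theta=1+3\sqrt{\ln m}\ge4$. Define $J(y)$ as the sign of the first coordinate with $\sqrt3\,|y_i|>\theta$, or as the sign of $y_d$ if there is no such coordinate. This is a monotone $d$-district rule.

Let $q=\lceil(m/\ln m)^{1/(d+2)}\rceil$. Give each alternative a label $c(a)\in\{1,\ldots,q\}^d$, using each label at most $\lceil m/q^d\rceil$ times. At most $m^2/q^d$ pairs share a label. Consider three independent events.
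\begin{itemize}
\item[(a)] $s_{a,i}-(2\theta+1)c_i(a)\in[0,1]$ for all $a$ and $i$. This has probability at least $\exp(-O(mq^2\ln m))$.
\item[(b)] $g_{ab,d}\in[2,3]$ for all $a<b$ with $c(a)=c(b)$. This has probability at least $\exp(-O(m^2/q^d))$.
\item[(c)] All remaining coordinates of the vectors $g_{ab}$ with $a<b$ have absolute value at most $\theta-1$. This has probability at least $1-2dMm^{-9/2}=1-o(1)$.
\end{itemize}
Suppose that all three occur. If $c_i(a)=c_i(b)$, then $\sqrt3\,|Y_i^{ab}|\le1+(\theta-1)=\theta$. If $c_i(a)>c_i(b)$, then $\sqrt3\,Y_i^{ab}\ge2\theta-(\theta-1)>\theta$. So between different labels, the lexicographically larger one wins. If $a<b$ share a label, then no coordinate passes the threshold and $\sqrt3\,Y_d^{ab}\ge1$, so $a$ wins. The outcome is therefore transitive.

By the choice of $q$, both $mq^2\ln m$ and $m^2/q^d$ are $O\big(m^{1+2/(d+2)}(\ln m)^{d/(d+2)}\big)$.
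\end{proof}

For $d=2$, the rule in Step~2 lets a first chamber decide when its margin is large enough and otherwise defers to a majority vote in a second chamber. This already lowers the exponent from $5/3$ to $3/2+o(1)$.

\section{Summary and Future Work}

The largest probability with which a low-influence rule ranks $m$ alternatives transitively is $\exp(-\Theta(m\log m))$. Majority is far from this optimum, and so is every rule based on a fixed number of districts.

Our results leave three things undetermined. The constant in the exponent is only located between $2$ and $74$. Our separation from majority needs $m$ to be large, so the smallest $m$ at which majority fails to be optimal is unknown, and it could be $4$. Finally, as in (\ref{eq:opt}), our upper bound takes the influences to be small in terms of $m$. It would be interesting to prove a bound of $\exp(-\Omega(m\log m))$ for all neutral rules at a fixed distance from dictatorships and their negations.

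\section*{Broader Impact}

This work concerns the mathematical limits of pairwise aggregation. IC is a benchmark rather than a description of real electorates, and all the probabilities compared here are very small. The results should not be read as advice to replace majority voting in practice.

\appendix
\section{Appendix: Proof of Claim~\ref{claim:invariance}}

We use the following special case of the multidimensional invariance principle~\citep{Mossel10,IM12}. The index $e$ ranges over the $M$ pairs $a<b$, the vectors $X^e$ come from IC, and the vectors $Y^e$ are given by (\ref{eq:gauss}) with $N=n$.

\vspace{2mm}\noindent{\bf Invariance Principle.} {\em Fix $m$, a degree $K$, a Lipschitz function $\psi:\R^M\to\R$, and $\alpha'>0$. There is a $\tau>0$ such that the following holds for every $n$. Let $(Q_e)_e$ be multilinear polynomials in $n$ variables, each with degree at most $K$, sum of squared coefficients at most $1$, and all influences at most $\tau$. Then
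$$\big|\E\,\psi\big((Q_e(X^e))_e\big)-\E\,\psi\big((Q_e(Y^e))_e\big)\big|\le\alpha'.$$}

\begin{proof}[Proof of Claim~\ref{claim:invariance}]
For $y\in[0,1]^M$, let $\Psi(y)$ be the probability of a transitive tournament when, independently for each pair $e=(a,b)$, $a$ beats $b$ with probability $y_e$. The function $\Psi$ is affine in each coordinate, with slope in $[-1,1]$. With $\varphi_e=(1+f_e)/2$, we have $T_m(\vec f)=\E\,\Psi((\varphi_e(X^e))_e)$.

\vspace{1mm}\noindent{\bf Step 1.~Smooth the functions.} Let $\zeta=\alpha/(3Mm)$ and
$$\tilde\varphi_e(x)=\sum_S(1-\zeta)^{|S|}\hat\varphi_e(S)\prod_{j\in S}x_j .$$
This is the mean of $\varphi_e$ after each coordinate of $x$ is resampled with probability $\zeta$, so it takes values in $[0,1]$. Replace $\varphi_e$ by $\tilde\varphi_e$ for one pair at a time. The slope of $\Psi$ in coordinate $e$ is a function of $X^{-e}=(X^{e'})_{e'\ne e}$ and is bounded by $1$. So one replacement changes the expectation by at most the $L^2$ norm of
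$$B_e=\E\big[(\varphi_e-\tilde\varphi_e)(X^e)\mid X^{-e}\big].$$

Let $e=(a,b)$ and $\xi_j=\E[X_j^e\mid X_j^{-e}]$. Agent $j$'s other comparisons reveal whether she ranks some alternative between $a$ and $b$. If she does, they determine $X_j^e$. If she does not, exchanging $a$ and $b$ changes only $X_j^e$, so $\xi_j=0$. The second case has probability $2/m$. The variables $\xi_j$ are thus independent, with mean $0$ and second moment $1-2/m$. Since the agents are independent, $\E[\prod_{j\in S}X_j^e\mid X^{-e}]=\prod_{j\in S}\xi_j$, and these products are orthogonal. Therefore
$$\E B_e^2=\sum_S\hat\varphi_e(S)^2\big(1-(1-\zeta)^{|S|}\big)^2\Big(1-\frac2m\Big)^{|S|}\le\max_{i\ge0}\ \zeta^2i^2e^{-2i/m}\le\zeta^2m^2 .$$
The $M$ replacements together change the expectation by at most $M\zeta m=\alpha/3$.

\vspace{1mm}\noindent{\bf Step 2.~Truncate.} Choose $K$ with $M(1-\zeta)^K\le\alpha/3$, and let $Q_e$ be the part of $\tilde\varphi_e$ of degree at most $K$. Let $\clip:\R\to[0,1]$ map each number to the nearest point of $[0,1]$, and put $F_e=\clip\circ Q_e$. On the discrete cube,
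$$\|F_e-\tilde\varphi_e\|_2\le\|Q_e-\tilde\varphi_e\|_2\le(1-\zeta)^K.$$
So replacing every $\tilde\varphi_e$ by $F_e$ changes the expectation of $\Psi$ by at most $\alpha/3$. Moreover $\E\tilde\varphi_e=\E\varphi_e$, and hence $|\E F_e(X^e)-\E\varphi_e|\le\alpha/3$.

\vspace{1mm}\noindent{\bf Step 3.~Replace votes by Gaussians.} Apply the invariance principle with $\alpha'=\alpha/3$ to the Lipschitz function $y\mapsto\Psi((\clip(y_e))_e)$ and to the $M$ functions $y\mapsto\clip(y_e)$. Let $\tau$ be the smallest of the resulting thresholds, and take $\ell\ge\max(K,1/\tau)$. Since $f_e$ is $\ell$-diffuse, all influences of $Q_e$ are at most $1/\ell\le\tau$. Passing from $X$ to $Y$ therefore changes each of these expectations by at most $\alpha/3$. Adding up the errors proves both estimates of the claim for $\vec F=(F_e)_e$.

If $\vec f$ is neutral, then all $Q_e$ equal one polynomial $Q$ for which $Q-\frac12$ is odd. Hence $F=\clip\circ Q$ satisfies $F(-y)=1-F(y)$, and $\vec F$ is neutral.
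\end{proof}

\end{document}
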